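# Timeouts over Networks with Latency: Decidable Asynchronous Mixed-Choice for Multiparty Timed Sessions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timeout Asynchronous Session Types (TOAST) guarantee progress for two dual participants that are never both allowed to send and whose messages arrive instantly. We study types with any number of participants, unrestricted mixed-choice and network latency, in dense time and with unbounded queues. We show that the monadic second-order theory of such a system is decidable exactly when its message sequence charts, joined to a coarse calendar, have bounded tree-width. We then show that if only boundedly many messages are ever overdue, adding the calendar increases tree-width only polynomially. Progress is therefore decidable under the same structural condition as in the untimed theory, and the hypotheses can themselves be decided for given bounds. Progress is in EXPTIME for bounded tree-width and is PSPACE-complete for bounded path-width. Without either hypothesis it is undecidable.

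**Key words and phrases:** Session types · Mixed-choice · Timeouts · Communicating timed automata · Tree-width

## 1. Introduction

A timeout is a choice between receiving a message and giving up on it. In a communicating finite-state machine [BZ83] it appears as a mixed state, and the classical sufficient conditions for progress exclude such states [GMY84]. Pears, Bocchi, Murgia and King [PBMK25] showed that clocks can make mixed states safe. Their Timeout Asynchronous Session Types (TOAST) assign disjoint times to the sending and receiving options of a choice, and a well-formed type composed with its dual enjoys progress. They leave the multiparty setting open.

Their guarantee also depends on instant delivery. On a network, a reply sent just before a deadline may arrive just after it, crossing the timeout notification on the way. Many correct protocols expect this race and recover from it. The general question is therefore when the correctness of a protocol with timeouts can be decided, without forbidding its races.

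The untimed question has a broad answer: verification is decidable when the message sequence charts of the system have bounded tree-width [MP11, AGN14, BDF+21]. That answer fails once clocks are added. Three timed machines with urgent receives can simulate a Turing machine even when their charts have constant width [KY06, CHSS13]. Existing tree-width methods for timed systems include the order of all events in the graph [AGJK19], but that graph has unbounded width already for one stream of messages with latency (Example 2.3).

We show that the untimed answer is restored by one condition: only boundedly many messages are overdue at any moment. No bound is needed on the number of messages in flight, or on the number of actions per time unit.

**Contributions.**

- We show that the dense-time executions of a system are definable in monadic second-order logic (MSO) once each event is attached to the period in which it occurs (Theorem 3.3).
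- We characterise the systems with a decidable MSO theory, and give one algorithm that succeeds on all of them (Theorem 3.4).
- We prove that attaching these periods increases tree-width from $k$ to $O((k+1)(n+b))$, for $n$ participants and at most $b$ overdue messages (Theorem 4.2).
- Our main result is an exact decision procedure for progress of such systems, which also checks its own hypotheses (Theorem 4.3).

We work throughout at the level of types.

**Outline.** Section 2 presents the types and their semantics. Section 3 introduces timed width, and Section 4 relates it to untimed width. Section 5 discusses the protocols covered. Sections 6 and 7 discuss related work and conclude. Full proofs are in Appendices A–D.

## 2. Multiparty Timeout Types with Latency

**Clocks & Constraints.** There are $n\ge2$ participants, each with its own finite set of clocks. Constraints are those of timed automata [AD94]:
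$$\delta ::= \mathtt{true}\mid x>c\mid x=c\mid x-y>c\mid x-y=c\mid\neg\delta\mid\delta\wedge\delta .$$
Constants are natural numbers in binary. Rational constants can be removed by scaling.

### 2.1. Syntax

Each participant $p$ has finitely many types, defined by mutually recursive equations
$$S=\{\,q_i\,\square_i\,m_i(\delta_i,\lambda_i).S_i\,\}_{i\in I},\qquad \square_i\in\{!,?\},\quad q_i\ne p .$$
An *option* sends message $m_i$ to $q_i$, or receives it from $q_i$, when $\delta_i$ holds. It then resets the clocks in $\lambda_i$. The set $I$ is finite, and the empty choice is written $\mathtt{end}$. We omit empty reset sets. We impose no duality, determinism or well-formedness condition.

A *system* gives each participant an initial type. It also gives each channel $pq$, from $p$ to $q$, a *latency interval* $L_{pq}=[l,u]$ with $l\le u$ in $\mathbb N$. We write $M$ for the largest constant in the guards and intervals.

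### 2.2. Semantics

A *configuration* consists of the current date $T$, a type and a valuation $\nu_p$ for each $p$, and a FIFO queue for each channel. A queue entry $(m,a)$ is a message with its arrival date. Initially the date and all clocks are $0$, and the queues are empty. A participant is *future-enabled* if $\nu_p+d$ satisfies the guard of one of its options for some $d\ge0$.

- **[send]** If $p$ has an option $q!m(\delta,\lambda).S$ with $\nu_p\models\delta$, it may append $(m,a)$ to $pq$, for any $a\in T+L_{pq}$. It resets $\lambda$ and continues as $S$.
- **[recv]** If $p$ has an option $q?m(\delta,\lambda).S$ with $\nu_p\models\delta$, and the head of $qp$ is $(m,a)$ with $a\le T$, it may remove that entry. It resets $\lambda$ and continues as $S$.
- **[time]** The date and all clocks may advance by a real $d>0$, subject to two conditions. Every future-enabled participant must remain so (*persistency*). For no $d'\in[0,d)$ may [recv] apply after an advance of $d'$ (*urgency*).

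With two participants and zero latency, this is the type semantics of [PBMK25].

An *execution* is a sequence of steps from the initial configuration that is either finite, or infinite with dates tending to infinity. Its *events* are its sends and receives. We write $t(e)$ for the date of event $e$.

### 2.3. Progress

**Definition 2.1 (Progress).** A configuration is *final* if all types are $\mathtt{end}$ and all queues are empty. It is *stuck* if it is not final and no event is possible, either at once or after a delay. A system *satisfies progress* if no reachable configuration is stuck.

**Example 2.2 (Latency Breaks Duality).** These types are dual and well-formed in the sense of [PBMK25]:
$$\{q!\mathit{data}(x<3).\mathtt{end},\ q?\mathit{tout}(x\ge3).\mathtt{end}\},\qquad
\{p?\mathit{data}(y<3).\mathtt{end},\ p!\mathit{tout}(y\ge3).\mathtt{end}\}.$$
With latency $[0,1]$, a $\mathit{data}$ message sent at date $2.5$ may arrive at $3.5$. Once $q$ sends $\mathit{tout}$, the system is stuck. △

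**Example 2.3 (A Safe Race).** Let both channels have latency $[1,2]$, and let $p,q$ start as $P,Q$:
$$\begin{aligned}
P&=\{q!\mathit{data}(\mathtt{true}).P,\ \ q?\mathit{tout}(\mathtt{true},\{x\}).P'\}, & P'&=\{q!\mathit{bye}(x=0).\mathtt{end}\},\\
Q&=\{p?\mathit{data}(y<3,\{y\}).Q,\ \ p!\mathit{tout}(y=3).Q'\}, & Q'&=\{p?\mathit{data}(\mathtt{true}).Q',\ \ p?\mathit{bye}(\mathtt{true}).\mathtt{end}\}.
\end{aligned}$$
The timeout may cross arbitrarily many $\mathit{data}$ messages, which $Q'$ then consumes. The system satisfies progress, although the options of $P$ overlap.

Suppose that $p$ sends its $i$-th message at date $i/N$ with latency $1$. Form the graph that joins consecutive events of the execution and joins each send to its receive. Contracting simultaneous events gives edges from $i$ to both $i+1$ and $i+N$. For long executions this graph has an $N\times N$ grid minor, so its tree-width is unbounded as $N$ grows. △

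## 3. Charts and Timed Width

A *tree decomposition* of a graph assigns a bag of vertices to each node of a tree. The bags containing any given vertex must form a non-empty subtree, and each edge must lie in some bag. *Tree-width* is the least possible maximum bag size, minus one. For *path-width*, the tree must be a path. Edge directions are ignored.

Fix an integer $\Delta>M$. *Period* $j$ is the interval $[j\Delta,(j+1)\Delta)$.

**Definition 3.1 (Charts).** The *chart* of an execution has the events as vertices. *Line edges* join consecutive events of the same participant. *Message edges* join each send to its receive, if there is one.

The *dated chart* adds a *calendar* path $z_0\to z_1\to\cdots$, with one vertex for each period up to the end of the execution. It also adds a *dating edge* from each event in period $j$ to $z_j$.

The *width* of an execution is the tree-width of its chart, and its *timed width* is that of its dated chart. For a system, we take the supremum over its finite executions.

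Unlike the graph in Example 2.3, a dated chart does not record how the participants are interleaved within a period.

To state properties, we add two vertices $\mathit{start}$ and $\mathit{stop}$. Their dates are $0$ and the final date, which is $\infty$ for an infinite execution. The calendar and each participant's line are extended to begin at $\mathit{start}$ and, if finite, to end at $\mathit{stop}$. Events are labelled by their owners and options. Each vertex with a finite date $t$ is labelled by its *offset* $\lfloor t\rfloor\bmod\Delta$. Finally, $\mathit{stop}$ is labelled $\mathit{stuck}$ if the execution ends in a stuck configuration. We call the result the *structure* of the execution.

**Definition 3.2 (Queries).** A *query* is an MSO formula $\varphi(x_1,\dots,x_r)$ over structures, together with finitely many constraints $t(x_i)-t(x_j)\lhd c$, where $c\in\mathbb Z$ and $\lhd\in\{<,\le\}$. An execution *satisfies* the query if some vertices $x_1,\dots,x_r$ with finite dates satisfy both parts.

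Queries describe unwanted behaviour. Examples are a stuck configuration, a message that is never received in an infinite execution, and a request whose reply reaches another participant more than five time units later. A system has a *decidable theory* if one can decide which queries are satisfied by some execution.

**Theorem 3.3 (Definability).** *From a system, $\Delta$ and a query, one can compute an MSO sentence whose countable models are, up to isomorphism, exactly the structures of executions satisfying the query.*

The proof is in Appendix A. Its main difficulty is urgency, which concerns the absence of a message and so depends on another participant. We let each participant carry a prediction of the next message on each of its channels, and check the predictions along message edges.

**Theorem 3.4 (Decidability Frontier).** *A system has a decidable theory if and only if its timed width is finite. Moreover, a single algorithm, given a system, $\Delta$ and a query, halts with the correct answer whenever the timed width is finite.*

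Progress admits a much more efficient procedure than general MSO.

**Theorem 3.5 (Complexity).** *Given a system, $\Delta$ in binary and $k$ in unary, it is decidable in EXPTIME whether some execution of timed width at most $k$ ends in a stuck configuration. If $k$ instead bounds the path-width of the dated chart, the problem is in PSPACE.*

Both theorems are proved in Appendix C.

## 4. Progress of Timely Systems

Timed width depends on dates, whereas the disciplines of session types constrain only the pattern of communication. We now connect the two. The *age* of a queued message is the time since it was sent.

**Definition 4.1 (Timeliness).** Let $D,b\in\mathbb N$. An execution is *$(D,b)$-timely* if each of its configurations has at most $b$ queued messages of age greater than $D$. A system is $(D,b)$-timely if all its executions are.

A system that consumes every message within $D$ time units is $(D,0)$-timely. A system that never has more than $b$ queued messages is $(0,b)$-timely, however long they wait.

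**Theorem 4.2 (Width Bound).** *Let $\Delta\ge D$. A finite $(D,b)$-timely execution of width at most $k$ has timed width at most*
$$k+(8k+4)(2n+b+1).$$
*The same holds with path-width in place of tree-width, in both hypothesis and conclusion.*

Cutting a chart at a fixed date may sever arbitrarily many messages, so the proof must look for cuts nearby. If there is no small cut within $4k+2$ consecutive periods, then many disjoint paths cross all of them. In every period, each path meets one of only $n$ line segments. This forces large tree-width in the untimed chart. Appendix B gives the details.

**Theorem 4.3 (Deciding Progress).** *Given a system and $D,b,k$, it is decidable whether the system is $(D,b)$-timely and has width at most $k$. For systems with these properties:*

1. *every query is decidable;*
2. *progress is in EXPTIME, with $D$ in binary and $b,k$ in unary;*
3. *if $k$ also bounds the path-width of the finite charts, progress is PSPACE-complete.*

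**Corollary 4.4.** *Let $\mathcal C$ be an MSO-definable class of finite charts of bounded tree-width. Given a system and $D,b$, it is decidable whether the system is $(D,b)$-timely, has all its finite charts in $\mathcal C$, and satisfies progress. Furthermore, a $(D,b)$-timely system has a decidable theory if and only if its untimed width is finite.*

*Proof.* For the first claim, apply Theorem 4.3 with the width bound of $\mathcal C$. Then query for a finite chart outside $\mathcal C$ or a stuck configuration. The second claim follows from Theorems 3.4 and 4.2, since a chart is a subgraph of its dated chart. ∎

Neither hypothesis of Theorem 4.3 can be dropped. Appendix D adapts the known constructions of [BZ83, KY06, CHSS13] to our semantics.

**Proposition 4.5.** *Even with zero latency, progress is undecidable for $(0,0)$-timely systems with two participants, and for systems of width at most $4$ with three participants.*

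## 5. Expressiveness

### 5.1. Global types

Call a chart *synchronisable* if its messages can be totally ordered so that every line visits them in increasing order. The charts specified by a global type built from interactions $p\to q:m$, choice and recursion have this form, whether or not its choices are mixed.

Such a chart has path-width at most $n+1$. For each message in order, take the bag containing its events and, for each participant, the last event of that participant belonging to an earlier message. Progress is thus decidable in PSPACE for timely multiparty systems with these charts. The order of the messages need not be an order in which they can be exchanged one at a time under the timing constraints.

### 5.2. Binary TOAST

Suppose that a binary system never has both queues non-empty. Ordering its messages by sending shows that its charts are synchronisable. The compatibility invariant of [PBMK25] gives this property for a well-formed type and its dual at zero latency. It also shows that time passes only when both queues are empty. These systems are therefore $(0,0)$-timely and have width at most $3$.

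### 5.3. Crossing messages

The system of Example 2.3 is $(2,0)$-timely. After the send of $\mathit{tout}$ is deleted, the construction of Section 5.1 applies, so its path-width is at most $4$.

More generally, a chart is *existentially $B$-bounded* if some causal ordering of its events leaves at most $B$ eventually received messages pending on each channel. Sweeping through that ordering gives path-width at most $n+Bn(n-1)$. Again, the ordering may disregard dates. Corollary 4.4 likewise applies to the other MSO-definable classes of bounded width studied in [BDF+21].

## 6. Related Work

**Session types.** Our semantics and notion of progress extend those of [PBMK25]. Timed multiparty types [BYY14, HLY24] and the conditions of [BLY15] give sufficient criteria for correctness. Recent disciplines for asynchronous multiparty mixed-choice [BHVT26, BD26] are untimed, and also give sufficient criteria. Theorem 4.3 is exact within its bounds. Unlike a type system, it analyses the system as a whole.

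**Communicating timed automata.** Krčál and Yi [KY06] showed that urgency gives undecidability on a pipeline of three machines. Clemente, Herbreteau, Stainer and Sutre [CHSS13] classify topologies, and reduce dense to discrete time on polyforests without emptiness tests. Timed messages are studied in [Cle18] and, in discrete time, in [AAK17]. These works include decidable cases that are not timely. We allow every topology, together with urgency and dense time.

**Timed charts.** Decidability is known for event-clock communicating automata with existentially bounded channels [ABG07], for conformance to restricted timed scenarios [AGMN15], and for emptiness of time-constrained MSC graphs of bounded drift [AGHY12]. The last is the closest precedent for our timeliness condition. It concerns charts assembled from finitely many basic scenarios, each completed within bounded time. Theorem 4.2 assumes no such decomposition and constructs one from tree-width.

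**Tree-width.** The untimed method is due to Madhusudan and Parlato [MP11]; see also [AGN14]. Deciding a width bound by examining its first violation follows Bollig et al. [BDF+21].

The closest timed work is that of Akshay, Gastin, Jugé and Krishna [AGJK19]. They show that realisability of timing constraints is MSO-definable on linearly ordered behaviours, and is not on partial orders. We share their approach of separating integer parts from an acyclicity condition on fractional parts. Theorem 3.3 shows that, for our systems, a calendar can replace the linear order. Example 2.3 shows why this matters. The bound on intersection graphs used in Lemma B.1 appears in work of Reed and Wood [RW12].

## 7. Conclusion

For timely systems, dense clocks, latency and timeouts leave the boundary of MSO decidability where it lies without time, at bounded tree-width of the charts. Within that boundary, progress can be decided for any number of participants and any form of mixed-choice.

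**Future Work.** We have not treated the typing of processes, so the question in [PBMK25] of progress for well-typed processes with delegation is not settled here. Nor have we treated clock drift or properties of infinite Zeno runs. We do not know whether the EXPTIME bound is tight.

## Appendix A. Proof of Definability

### A.1. Auxiliary Definitions

A *skeleton* is a countable graph with the vertex kinds and labels of a structure, such that:

- for each participant, its line edges form one simple directed path from $\mathit{start}$ through all its events, ending at $\mathit{stop}$ exactly when there are finitely many;
- the calendar edges do the same for the non-empty set of calendar vertices;
- every event has one dating edge, and every calendar vertex is the target of finitely many;
- every receive has one incoming message edge, from a send on the same channel;
- there are no other edges.

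Being a skeleton is MSO-definable. In particular, a set of events on one line is finite exactly when it is empty or has a last element. A skeleton is finite exactly when its calendar is.

A *ticket* is either $\bot$ or a triple $(s,m,a)$, consisting of a serial number $s\in[0,1)$, a message and an arrival date. A *record* $R$ of $p$ consists of:

- a type of $p$;
- a date $t_R$ for its latest event, and a reset date $\rho(x)$ for each of its clocks;
- a ticket for every channel into or out of $p$.

An outgoing ticket predicts the next message that $p$ will send on that channel. An incoming ticket describes the first message that $p$ has not received, whether or not it has been sent yet. The ticket $\bot$ says that the execution has no such message.

An option of the type in $R$ is *enabled at $u$* if $x\mapsto u-\rho(x)$ satisfies its guard. We define three predicates:

- $\mathrm{fe}_R(u)$: some option is enabled at some $u'\ge u$.
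- $\mathrm{ready}_R(u)$: some option $q?m$ is enabled at $u$, and the ticket for $qp$ is $(s,m,a)$ with $a\le u$.
- $\mathrm{wait}_R(t,t')$, where $t'$ may be $\infty$: we have $t\le t'$, $\mathrm{fe}_R(t)$ implies $\mathrm{fe}_R(u)$ for all real $u\in[t,t']$, and $\mathrm{ready}_R(u)$ fails for all $u\in[t,t')$.

### A.2. Certificates

We annotate skeletons with data subject to the following conditions.

**(C1)** The vertex $\mathit{start}$ has date $0$ and an *out-record* for each participant. Each has the initial type, with $t_R$ and all reset dates copied from the date of $\mathit{start}$. The two tickets for each channel are identical.

**(C2)** An event $e$ of $p$, labelled $q\,\square\,m(\delta,\lambda).S$, has a date $t(e)$, an *in-record* $R$ and an *out-record* $R'$.

- Its option belongs to the type in $R$ and is enabled at $t(e)$, and $\mathrm{wait}_R(t_R,t(e))$ holds.
- Its *old ticket*, the one in $R$ for the channel used, has the form $(s,m,a)$. For a send, $a\in t(e)+L_{pq}$. For a receive, $a\le t(e)$.
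- We obtain $R'$ from $R$ by setting the type to $S$, copying $t(e)$ into $t_R$ and the reset dates of $\lambda$, and replacing the old ticket. The *new ticket* is $\bot$ or has a serial number greater than $s$.

**(C3)** The vertex $\mathit{stop}$ has a date $T$, which is $\infty$ exactly when the calendar is infinite. For each $p$ with a finite line, it has an in-record $R_p$ satisfying $\mathrm{wait}_{R_p}(t_{R_p},T)$. It is labelled $\mathit{stuck}$ exactly when all the following hold:

- $T$ is finite;
- some $R_p$ has a type other than $\mathtt{end}$ or a ticket other than $\bot$;
- there is no $u\ge T$ such that $\mathrm{wait}_{R_p}(T,u)$ holds for all $p$, and some $R_p$ is ready at $u$ or has a send enabled at $u$.

**(C4)** Along a line edge of $p$, the source's out-record for $p$ equals the target's in-record for $p$. The two ends of a message edge have the same old ticket and the same new ticket. Each event has a *rank* in $[0,1)$, and ranks increase strictly along line and message edges between events.

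**(C5)** If an out-record of $p$ has a ticket other than $\bot$ for $pq$, then a send on $pq$ occurs later on the line of $p$. For finite skeletons, this just says that all outgoing tickets at $\mathit{stop}$ are $\bot$.

We next remove arithmetic from these conditions. Given *names* $g_0<g_1<\cdots$ in $[0,1)$, represent the date $j\Delta+o+f$ by the *stamp* $(g_j,g_{j+1},o,f)$, where $o\in\{0,\dots,\Delta-1\}$ and $f\in[0,1)$.

**Lemma A.1.** *Each vertex condition in (C1)–(C3) has a polynomial-time test that inspects only the discrete data of the vertex and the order among its real components and $0$. The test is correct whenever all stamps come from a common sequence of names, with the stamp of $\mathit{start}$ in period $0$.*

Here the discrete data include the offsets and whether $T$ is infinite.

*Proof.* Take dates $d,d'$ in periods $j,j'$, with fractional parts $f,f'$, and integers $0\le c,c'\le M$. The order of their names determines whether $j'-j$ is $-1$, $0$, $1$, at least $2$, or at most $-2$. In the first three cases, $(d+c)-(d'+c')$ is a known integer plus $f-f'$, so its sign is determined. In the other two, $|d-d'|>\Delta>M$, so its sign is that of $j-j'$.

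The timing part of each condition is a first-order formula over $(\mathbb R,<)$ with parameters of the form $d+c$. For example, $x>c$ at date $u$ reads $u>\rho(x)+c$, and $x-y>c$ reads $\rho(y)>\rho(x)+c$. By quantifier elimination for dense orders, its truth depends only on the order of these parameters. Its quantifier depth is bounded by an absolute constant, so it can be evaluated in polynomial time.

Copying is checked componentwise, and date $0$ at $\mathit{start}$ is checked as $o=f=0$. ∎

A *certificate* is an annotated skeleton in which finite dates are stored as quadruples $(g,g',o,f)$. It must pass these tests, satisfy (C4) and (C5), and satisfy one further condition, which ties the names to the calendar.

**(C6)** Every vertex, except $\mathit{stop}$ when $T=\infty$, has a *window* $w_0<w_1<w_2$ in $[0,1)$.

- Consecutive calendar vertices have windows of the form $(w_0,w_1,w_2)$ and $(w_1,w_2,w_3)$.
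- Each event, $\mathit{start}$, and a finitely dated $\mathit{stop}$ has the same window as its adjacent calendar vertex. Its date has names $(w_0,w_1)$ and agrees with its offset label.
- The arrival date on the old ticket of a send has names $(w_0,w_1)$ or $(w_1,w_2)$.

**Lemma A.2 (Completeness).** *The structure of every execution extends to a certificate whose stamps represent its dates.*

*Proof.* Choose increasing sequences in $[0,1)$ for the names, the ranks, and the serial numbers on each channel. Give $z_j$ the window $(g_j,g_{j+1},g_{j+2})$, and fill in the records with their intended meanings. Since $M<\Delta$, a message arrives in the period of its send or the next one. Only the conditions involving $\mathrm{wait}$ need an argument.

Suppose that $p$ has record $R$ between consecutive vertices of its line, with dates $t,t'$. Persistency gives the condition on $\mathrm{fe}_R$, since this predicate is preserved when its argument decreases.

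Let $u\in[t,t')$. Between the two vertices there is a delay from some $u_0$ to some $u_1$ with $u_0\le u<u_1$. If $\mathrm{ready}_R(u)$ held, the message on the relevant ticket would have been sent at a date at most $a\le u<u_1$, and hence before this delay. It would be the head of its queue, contradicting urgency.

At the end of a finite execution, the incoming tickets are exactly the heads of the queues. So the last part of (C3) restates Definition 2.1. ∎

**Lemma A.3 (Soundness).** *The skeleton of every certificate is the structure of an execution whose dates have the fractional parts recorded in the certificate.*

*Proof.* *Messages are matched in order.* Fix a channel. List its sends $\sigma_1,\sigma_2,\dots$ and receives $r_1,r_2,\dots$ in line order. In each list, the first old ticket is the ticket at $\mathit{start}$, and each later old ticket is the preceding new ticket. The serial numbers on the old tickets of the sends increase strictly.

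The send matched to $r_1$ has the ticket of $\mathit{start}$, so it is $\sigma_1$. Suppose that $r_i$ is matched to $\sigma_i$. By (C4), the old ticket of $r_{i+1}$ is the new ticket of $\sigma_i$. The only send that can have this old ticket is $\sigma_{i+1}$. By induction, each $r_i$ is matched to $\sigma_i$.

After $i$ receives, the receiver therefore holds the ticket that the sender holds after $i$ sends. This is the old ticket of $\sigma_{i+1}$ if that send exists. Otherwise it is $\bot$, by (C5).

*All stamps denote dates.* The calendar windows define one increasing sequence of names. By (C6), the dates of vertices and the arrival dates at sends are stamps over this sequence. Every other stamp is a copy of one of these, by (C1), (C2), (C4) and the preceding paragraph. By Lemma A.1, conditions (C1)–(C3) hold for the dates denoted.

*The execution.* Sort the events by date and then by rank, breaking remaining ties arbitrarily. Dates do not decrease along line edges, by $\mathrm{wait}$. They do not decrease along message edges, since the arrival date lies between the two ends. The sorted order thus respects both kinds of edge. Each period has finitely many events, so the order is finite or has type $\omega$ with dates tending to infinity.

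Insert the delays needed to reach each event, and finally to reach $T$. If $T=\infty$ and the events are finite in number, append unit delays forever.

We prove by induction that every step is allowed, and that after it:

- each participant has the type and reset dates of its current record;
- each queue holds, in order, the messages on the old tickets of its sends that have occurred and have not been received.

An event is allowed by (C2) and the matching just established.

Consider a delay from $u_0$ to $u_1$ and a participant with current record $R$. The interval $[u_0,u_1]$ lies between $t_R$ and the date $t'$ of the next vertex on its line, and $\mathrm{wait}_R(t_R,t')$ holds. If the participant is future-enabled at $u_0$, then $\mathrm{fe}_R(t_R)$ holds, and hence $\mathrm{fe}_R(u_1)$. The head of each non-empty incoming queue is the message on its ticket. A receive possible at some $u\in[u_0,u_1)$ would therefore give $\mathrm{ready}_R(u)$, which is excluded. So the delay is allowed.

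Finally, (C6) makes the calendar and offsets correct, and (C3) makes the label $\mathit{stuck}$ correct. ∎

### A.3. Proof of Theorem 3.3

Each vertex of a certificate has boundedly many real components, which we call *slots*. Its *pattern* consists of its discrete data and the total preorder on its slots and $0$. There are finitely many patterns, and they can be enumerated.

Our sentence asserts that the graph is a skeleton, and guesses the patterns using set quantifiers. It checks the vertex conditions, (C5), and the discrete parts of the edge conditions. What remains is a countable system of constraints $\le$ and $<$ between slots and $0$. These come from the patterns and from (C4) and (C6), with an equality counted as two constraints.

Let $H$ be the directed graph of these constraints. The system has a solution in $[0,1)$ exactly when no cycle of $H$ contains a strict constraint. Necessity is clear. For sufficiency, contract the strongly connected components. This gives a countable partial order whose least element is the component of $0$. Extend it to a linear order, and embed that order in $[0,1)$, sending the least element to $0$.

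A slot is a vertex paired with a bounded index. Reachability in $H$, and hence the cycle condition, is therefore MSO-definable.

To include the query, quantify $x_1,\dots,x_r$ and assert $\varphi$. Put $N=\lfloor t(x_i)\rfloor-\lfloor t(x_j)\rfloor$. The constraint $t(x_i)-t(x_j)\lhd c$ holds exactly when either $N<c$, or $N=c$ and the fractional parts satisfy $f_i\lhd f_j$. Comparisons of $N$ with the fixed integer $c$ are MSO-definable from the calendar and offsets. We assert $N\le c$, and add $f_i\lhd f_j$ to $H$ when $N=c$. Lemmas A.2 and A.3 complete the proof. ∎

## Appendix B. Proof of the Width Bound

Fix a finite $(D,b)$-timely execution whose chart $G$ has tree-width at most $k$, and let $\Delta\ge D$. Put $h=4k+2$. *Band* $i$ consists of periods $ih,\dots,(i+1)h-1$.

**Lemma B.1.** *Suppose that $G$ has $N$ pairwise disjoint connected subgraphs, each containing an event in every period of a given band. Then $N\le nh$.*

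*Proof.* The events of one participant in one period, if there are any, form a path. Call such a path a *segment*. The band has at most $nh$ segments, and they are pairwise disjoint.

Form a bipartite graph $K$ on the $N$ subgraphs and these segments, with an edge whenever a subgraph meets a segment. Then $K$ has at most $N+nh$ vertices and at least $Nh$ edges.

Take a tree decomposition of $G$ of width at most $k$. Replace each bag by the subgraphs and segments that it meets. Since these are connected, the result is a tree decomposition of $K$. Each event lies in at most one subgraph and one segment, so its width is at most $2k+1=h/2$.

A graph of tree-width $w$ on $v$ vertices has at most $wv$ edges. Hence $Nh\le\frac h2(N+nh)$, which gives $N\le nh$. ∎

**Lemma B.2 (Small Cuts).** *For every $i\ge0$ there is a set $A_i$ of events that contains all events before band $i$, contains no event after band $i$, and is joined to its complement by at most $(2n+b)h$ edges.*

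*Proof.* Say that an edge *jumps* period $j$ if one end lies in an earlier period and the other in a later one. At most $n$ line edges jump period $j$, since dates are monotone along each line.

A message whose edge jumps period $j$ is sent before $j\Delta$ and received no earlier than $(j+1)\Delta$. All such messages are queued in the first configuration of date at least $(j+1)\Delta$. Their ages there exceed $\Delta\ge D$, so there are at most $b$ of them.

Delete the at most $(n+b)h$ edges that jump a period of band $i$. In the remaining graph, consider edge-disjoint paths from events before the band to events after it. Shorten each so that its interior lies within the band. Every interior meets all $h$ periods. The interiors are pairwise disjoint, because an interior vertex uses two edges and $G$ has degree at most three. By Lemma B.1, there are at most $nh$ paths.

By Menger's theorem, deleting at most $nh$ further edges separates the earlier events from the later ones. Let $A_i$ consist of the events still connected to some event before the band. ∎

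*Proof of Theorem 4.2.* We have $\emptyset=A_0\subseteq A_1\subseteq\cdots$. If band $I$ contains the final date, then $A_{I+1}$ contains every event. Let $B_i$ be the set of events in $A_i$ with a neighbour outside $A_i$. By Lemma B.2, $|B_i|\le(2n+b)h$.

The sets $W_i=A_{i+1}\setminus A_i$, for $0\le i\le I$, partition the events. Each $W_i$ lies within bands $i$ and $i+1$. Take a decomposition $\mathcal T_i$ of $G[W_i]$ of width at most $k$, using one empty bag if $W_i$ is empty. To every bag of $\mathcal T_i$, add $B_i\cup B_{i+1}$ and the calendar vertices of bands $i$ and $i+1$. Join each $\mathcal T_i$ to $\mathcal T_{i+1}$ by one tree edge.

*Every edge lies in a bag.* This is clear for calendar edges, dating edges and edges inside one $W_i$. If an edge joins $v\in W_i$ to $w\in W_j$ with $i<j$, then $v\in B_j$. So $v$ belongs to every bag of $\mathcal T_j$, including one containing $w$.

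*Every vertex occupies a subtree.* A calendar vertex in band $i$ occupies all of $\mathcal T_i$ and, if $i>0$, all of $\mathcal T_{i-1}$. Now let $v\in W_i$. Since the sets $A_j$ increase, the indices $j$ with $v\in B_j$ form a possibly empty interval $i+1,\dots,j^*$. If the interval is empty, $v$ keeps its original subtree. Otherwise it occupies all of $\mathcal T_i,\dots,\mathcal T_{j^*}$.

We have obtained a decomposition of the dated chart of width at most
$$k+2(2n+b)h+2h=k+(8k+4)(2n+b+1).$$
If $G$ has path-width at most $k$, choose every $\mathcal T_i$ to be a path and join them end to end. ∎

## Appendix C. Proofs of the Decision Procedures

We use four known results.

- **(F1)** Given $k$ and an MSO sentence, it is decidable whether the sentence holds in some countable labelled graph of tree-width at most $k$ [Cou89].
- **(F2)** The finite set of excluded minors for tree-width at most $k$ is computable from $k$ [Lag98]. Hence this property of finite graphs is effectively MSO-definable.
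- **(F3)** A graph has tree-width at most $k$ if all its finite subgraphs do. This is Thomas's compactness theorem; see [Tho89].
- **(F4)** If a class of finite graphs has a decidable MSO theory, with quantification over edge sets allowed, then it has bounded tree-width [See91].

Adding $\mathit{start}$ and $\mathit{stop}$ to a dated chart increases its tree-width by at most two.

### C.1. Proof of Theorem 3.4

For $k=1,2,\dots$, form the query saying that the execution is finite and has timed width greater than $k$, using (F2). Apply Theorem 3.3, and then (F1) with bound $k+3$.

An event adds one vertex to the dated chart, and a delay adds at most a pendant path. So if any finite execution has timed width greater than $k$, a shortest one has timed width $k+1$. The test is therefore negative exactly when the system has timed width at most $k$.

If the timed width is finite, we eventually find such a $k$. It also bounds the infinite executions by (F3), since each finite subgraph of a dated chart occurs in a finite prefix. Theorem 3.3 and (F1), with bound $k+2$, then decide the given query.

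Conversely, suppose that the system has a decidable theory. In a dated chart, each vertex has at most one outgoing edge of each of the four kinds. An edge set can thus be represented by four vertex sets. Finiteness of an execution is expressible, and its dated chart is a definable part of its structure. So the graphs underlying the finite dated charts have a decidable MSO theory with edge-set quantifiers. Now apply (F4). ∎

### C.2. Proof of Theorem 3.5

By Lemmas A.2 and A.3, it suffices to search for a finite certificate labelled $\mathit{stuck}$. We use the local form of (C5). In a finite graph, the shape of a skeleton follows from these edge counts:

- an event has one incoming and one outgoing edge of its line, one dating edge and, if it is a receive, one incoming message edge;
- a calendar vertex has one incoming and one outgoing calendar edge;
- $\mathit{start}$ has one outgoing edge, and $\mathit{stop}$ one incoming edge, for each line and for the calendar.

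Edges must join vertices of the appropriate kinds, and we forbid a calendar edge directly from $\mathit{start}$ to $\mathit{stop}$. Ranks and windows rule out cycles. The counts then force each line, and the calendar, to be a single path.

A *fragment* is a finite annotated graph whose vertices and edges satisfy the local conditions. It has *active* vertices: $\mathit{start}$, $\mathit{stop}$ and at most $k+1$ others. Inactive vertices have their required edge counts, and active vertices do not exceed them. Beginning with just $\mathit{start}$ and $\mathit{stop}$, we build fragments by four operations:

1. add an isolated active vertex;
2. add an edge between active vertices;
3. deactivate a vertex, other than $\mathit{start}$ or $\mathit{stop}$, whose counts are complete;
4. glue two otherwise disjoint fragments along their active vertices, which must carry the same data, and add their counts.

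These are the usual operations of a tree decomposition. They build exactly the finite certificates whose dated charts have tree-width at most $k$. Without gluing, they build exactly those with path-width at most $k$.

The *summary* of a fragment records the discrete data and counts of its active vertices, and the joint order of their slots and $0$. It has polynomial size. By Lemma A.1, the local conditions can be checked on summaries in polynomial time.

Each operation on summaries can be realised on fragments. For operation 1, density of $[0,1)$ realises every extension of the recorded order in which $0$ is least. For operation 4, suppose that two fragments have the same discrete data and order on their active vertices. An increasing bijection of $[0,1)$ maps the active slots of one to those of the other. Apply it to every slot of the first fragment. All conditions are preserved, and the fragments can now be glued.

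The summaries of constructible fragments are therefore computed by a least fixed point over an exponential set. We accept if one has all counts complete and $\mathit{stop}$ labelled $\mathit{stuck}$. This gives EXPTIME. Without gluing, we guess the operations while storing one summary, which gives PSPACE by Savitch's theorem. ∎

### C.3. Proof of Theorem 4.3

Put $\Delta=\max(D,M)+1$. Suppose that the system is not $(D,b)$-timely or has width greater than $k$. Take a shortest execution witnessing either failure.

*Case 1: the last step is an event.* An event cannot increase the number of messages older than $D$, and it adds one vertex to the chart. The execution is thus $(D,b)$-timely and has width $k+1$.

*Case 2: the last step is a delay.* The chart is unchanged, so the width is at most $k$. During this delay, the age of the $(b+1)$-th oldest queued message passes $D$. Shorten the delay if necessary, so that this age ends in $(D,D+1]$. The result is a $(D+1,b)$-timely execution that is not $(D,b)$-timely.

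In both cases, Theorem 4.2 gives a computable bound on the timed width of a witness. Both failures are expressible by queries on finite executions. For width, use (F2). For timeliness, ask for $b+1$ distinct sends $x_i$ without message edges such that $t(x_i)-t(\mathit{stop})<-D$. Theorem 3.3 and (F1) therefore decide whether the system has both properties.

If it does, Theorem 4.2 bounds its timed width by a polynomial in $n,b,k$, and likewise for path-width. Item 1 and the upper bounds follow from Theorems 3.4 and 3.5. The lower bound is Lemma D.1. ∎

## Appendix D. Proofs of the Lower Bounds

All latencies in this appendix are zero.

**Lemma D.1.** *Progress is PSPACE-hard for $(0,0)$-timely binary systems whose finite charts have path-width at most $3$.*

*Proof.* We reduce from reachability in timed automata [AD94]. Participant $p$ has one type for each location, and each edge becomes an option $q!a(\delta,\lambda)$. Every non-target location also has a self-loop $q!a(\mathtt{true})$. The options of the target are replaced by $q?a(\mathtt{true}).\mathtt{end}$. Participant $q$ has type $S=\{p?a(\mathtt{true}).S\}$.

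A stuck configuration is reachable exactly when the target is. Urgency makes the system $(0,0)$-timely. Only one channel is used, so its charts are synchronisable and Section 5.1 applies. ∎

*Proof of Proposition 4.5.*

*Timeliness alone.* Take a deterministic queue machine that reads or writes at every step and never reads an empty queue. Halting is undecidable for these machines. Participant $p$ simulates the machine by sending its written symbols to $q$, which echoes them forever. On halting, $p$ waits for a message that is never sent.

Every guard requires a clock to be zero, so persistency for $q$ prevents time from passing. The system is $(0,0)$-timely, and it can become stuck exactly when the machine halts.

*Width alone.* Take a deterministic two-counter machine with initially zero counters. At each step it reads bits $\beta_1,\beta_2$, indicating which counters are positive. It adds $d_i\in\{-1,0,1\}$ to counter $i$, with $d_i\ge0$ if $\beta_i=0$.

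At date $3j$, for $j=1,2,\dots$, participant $p$ guesses the bits for step $j$ and sends $(\beta_i,d_i)$ to $q_i$, for $i=1,2$. Equality guards and persistency force these dates. On reaching the halting state, it sends $\mathit{halt}$ to both instead. It then receives a verdict from $q_1$ and one from $q_2$. If both are $\mathit{ok}$, it waits for a message that is never sent. Otherwise it ends.

Participant $q_i$ has a clock $y$, reset at each receive, and types $Q_2,Q_3,Q_4$. It starts as $Q_2$. For each $\beta\in\{0,1\}$, type $Q_w$ can receive any message from $p$ under the guard $y=w+1-\beta$, and continues as follows.

- On $(\beta,d)$, it becomes $Q_{2+d+\beta}$.
- On a pair with the other bit, it consumes all messages up to and including $\mathit{halt}$, sends $\mathit{ko}$, and ends.
- On $\mathit{halt}$, it sends $\mathit{ok}$ and ends.

All unspecified guards are $\mathtt{true}$.

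Let $c_j$ be the sum of the first $j-1$ updates sent to $q_i$. We claim that, if its earlier bits were correct, $q_i$ awaits message $j$ in a type $Q_w$ such that $y$ reaches $w$ at date $3j+c_j-1$. This holds for $j=1$.

If $c_j\ge1$, message $j$ is available by that date, so urgency forces its reception at $y=w$. If $c_j=0$, it arrives and is received at $y=w+1$. In either case the guard identifies the correct bit $\beta$, and the reception occurs at date $3j+c_j-\beta$. If the claimed bit agrees, the next threshold is reached at
$$3j+c_j-\beta+(2+d+\beta)=3(j+1)+c_{j+1}-1,$$
which proves the claim.

Thus every message to $q_i$ is consumed, and a wrong guess produces a verdict $\mathit{ko}$ if $p$ halts. The system becomes stuck only after two verdicts $\mathit{ok}$, and this is possible exactly when the machine halts.

Finally, order the messages as $p$ sends them, followed by the two verdicts. Every line respects this order, so by Section 5.1 the width is at most $4$. ∎
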